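\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\BV}{\boldsymbol{V}}
\newcommand{\BC}{\boldsymbol{C}}
\newcommand{\BT}{\boldsymbol{T}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bm}{\boldsymbol{m}}
\newcommand{\Bo}{\boldsymbol{\omega}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A short proof of the theorems of Bang and Yang]
{A short proof of the Liouville-type theorems of Bang and Yang for the
stationary Navier--Stokes equations}
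\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bang and Yang showed that a stationary Navier--Stokes flow in $\bR^3$ vanishes
if it has an anti-symmetric potential whose $L^s$ mean oscillation grows slowly
enough. We derive this from a single inequality on the unit annulus, with no
cut-off functions, no iteration, and no preliminary bound on the Dirichlet
energy. The argument does not need anti-symmetry, and it allows a higher power
of the logarithm in the growth condition. We also give a brief proof of their
second theorem, on the relative decay of the velocity and the head pressure.
\end{abstract}

\maketitle

\section{Introduction and Main result}

This note concerns smooth solutions $(\Bu,p)$ of the stationary Navier--Stokes
system
\begin{equation}\label{SNS}
  -\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\qquad \dv\Bu=0
  \qquad\text{in }\bR^3 .
\end{equation}
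The classical Liouville problem, which to our knowledge is still open, asks
whether $\Bu$ must vanish when
\begin{equation}\label{D}
  \nabla\Bu\in L^2(\bR^3)\qquad\text{and}\qquad \lim_{|x|\to\infty}\Bu(x)=0 .
\end{equation}
The answer is yes if $\Bu\in L^{9/2}(\bR^3)$, by Galdi
\cite[Theorem X.9.5]{Galdi}, and Chae and Wolf \cite{CW16} weakened this
condition by a logarithm.

Another family of criteria involves a \emph{potential} of $\Bu$, that is, a
matrix field $\BV$ with $\Bu=\dv\BV$, or $u_j=\partial_iV_{ij}$. It originates
with Seregin \cite{Ser16,Ser18}. Without assuming \eqref{D}, Chae and Wolf
\cite{CW19} proved that $\Bu\equiv0$ if
$\|\BV-(\BV)_{B_R}\|_{L^s(B_R)}\lesssim R^{\frac{s+6}{3s}}$ for some
$s\in(3,6]$. For anti-symmetric $\BV$, Bang and Yang \cite[Theorem 1.1]{BY}
reached the same conclusion from
\begin{equation}\label{BYcond}
  \|\BV-(\BV)_{B_R}\|_{L^s(B_R)}
  \lesssim R^{\frac{s+6}{3s}}(\log R)^{\frac{s-3}{3s}},\qquad R>2 .
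\end{equation}
Cho and Yang \cite{CY25,CY26} then obtained logarithmic criteria for the
$L^q$ norm of $\Bu$ itself on annuli, with $3/2<q<3$. For further conditions
on potentials, see \cite{CoY}.

We write $A_R=\{R<|x|<2R\}$ and $A=A_1$. The mean of $f$ over $\Omega$ is
$(f)_\Omega$, and $a\lesssim b$ means $a\le Cb$ with $C$ independent of $R$.
Our main purpose is to give a short proof of the following form of the theorem
of Bang and Yang.

\begin{theorem}\label{Thm1}
Let $(\Bu,p)$ be a smooth solution of \eqref{SNS}, let $s\in(3,6]$, and let
$\BV\in C^\infty(\bR^3;\bR^{3\times3})$ satisfy $\dv\BV=\Bu$. If there are
constant matrices $\BC_R$ such that
\begin{equation}\label{Vcond}
  \|\BV-\BC_R\|_{L^s(A_R)}\lesssim R^{\frac{s+6}{3s}}(\log R)^{\frac3s},
  \qquad R>2,
\end{equation}
then $\Bu\equiv0$.
\end{theorem}

\begin{remark}
Since $\frac{s-3}{3s}\le\frac16<\frac3s$, condition \eqref{BYcond} implies
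\eqref{Vcond} with $\BC_R=(\BV)_{B_{2R}}$. Hence Theorem~\ref{Thm1} contains
\cite[Theorem 1.1]{BY}. Here $\BV$ need not be anti-symmetric. As in
\cite{BY}, exponents $s>6$ reduce to $s=6$ by H\"older's inequality. For
iterated logarithms and for $s=3$, see Remark~\ref{RemExt}.
\end{remark}

The second theorem of \cite{BY} involves the head pressure
$Q=\frac12|\Bu|^2+p$. Under \eqref{D} the pressure has a limit at infinity
\cite[Theorem X.5.1]{Galdi}, so it can be normalized to make $Q$ tend to zero.
Chae \cite{Ch21} showed that $|\Bu|^2\le C|Q|$ then forces $\Bu\equiv0$, and
\cite[Theorem 1.2]{BY} gains a logarithm.

\begin{theorem}\label{Thm2}
Let $(\Bu,p)$ be a smooth solution of \eqref{SNS} and \eqref{D}, normalized so
that $Q\to0$ at infinity. If $|\Bu|^2\le C|Q|\,|\log|Q||$ outside some ball,
then $\Bu\equiv0$.
\end{theorem}

\begin{remark}
More general criteria, of Osgood type, are due to Chae \cite{Ch25} and Lee
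\cite{Lee}. Our proof of Theorem~\ref{Thm2} only streamlines known arguments.
Test functions depending on $Q$ appear in \cite{BY,Ch25}, and the use of the
Lamb form of \eqref{SNS} is taken from \cite{Lee}. Monotone convergence
replaces Sard's theorem, the integrals over level surfaces, and the
differential inequality of \cite{BY}.
\end{remark}

Like \cite{BY}, we prove Theorem~\ref{Thm1} by a Saint-Venant estimate in the
tradition of \cite{Toupin,LS}, that is, by a differential inequality for a
local Dirichlet energy $g(R)$. We use the same function $g$ as they do. Its
derivative controls $\nabla\Bu$ on $A_R$ only. In \cite{BY}, following
\cite{CW19}, the velocity is estimated through $\BV$ and $\nabla\Bu$ by
integrating by parts against a cut-off function, which enlarges the domain. The
resulting inequality contains $g(3R)$ as well as $g(R)$ and $g'(R)$. To remove
$g(3R)$, the estimates are carried out on annuli of arbitrary thickness, with
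explicit dependence on both radii, and are then iterated.

We avoid the enlargement altogether. Averaging $\Bu$ over balls that stay inside
the annulus gives an interpolation inequality with the same domain on both sides
(Lemma~\ref{LemInt}). The differential inequality then involves only $g(R)$ and
$g'(R)$, and it follows by scaling from the case $R=1$.

Both ingredients have precedents. The pointwise bound behind
Lemma~\ref{LemInt} is a variant of the maximal function inequalities of
Ka{\l}amajska \cite{Ka} and of Maz'ya and Shaposhnikova \cite{MS}. We prove it
in full. Bounding the energy by the $L^3$ norm of $\Bu$ on an annulus is
standard (see, e.g., \cite{Tsai}), and Cho and Yang \cite{CY25,CY26} closed a
Saint-Venant estimate on a single annulus in this way, under their hypothesis
on $\|\Bu\|_{L^q}$. The exponents in \eqref{Vcond} correspond to theirs
through $\frac1s=\frac1q-\frac13$.

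The proof of Theorem~\ref{Thm1} quotes three textbook facts. Two are the
Hardy--Littlewood maximal theorem in $L^q(\bR^3)$, $q>1$, and the embedding
$H^1(A)\subset L^6(A)$. The third is the usual pressure estimate on the fixed
domain $A$: for $p$ and a matrix field $\BT$ smooth on $\overline A$,
\begin{equation}\label{Necas}
  \nabla p=\dv\BT\quad\Longrightarrow\quad
  \|p-(p)_A\|_{L^{3/2}(A)}\le C\|\BT\|_{L^{3/2}(A)} .
\end{equation}
This is the dual form of Bogovskii's theorem \cite[Theorem III.3.1]{Galdi}.
Indeed, every $h\in L^3(A)$ of mean zero equals $\dv\Bw$ for some
$\Bw\in W^{1,3}_0(A)$ with $\|\nabla\Bw\|_{L^3(A)}\le C\|h\|_{L^3(A)}$, and
then $\int_A ph=\int_A T_{ij}\partial_iw_j$.

Sections~\ref{Sec1} and~\ref{Sec2} contain the proofs of Theorems~\ref{Thm1}
and~\ref{Thm2}, respectively.

\section{Proof of Theorem \ref{Thm1}}\label{Sec1}

In this section $\|\cdot\|_q$ is the norm of $L^q(A)$. The constants in
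Lemma~\ref{LemInt} and Proposition~\ref{PropEn} depend only on $s$. The lemma
makes no use of the equations.

\begin{lemma}\label{LemInt}
Let $s\in[3,6]$, let $\BV$ be smooth on $\overline A$ with $\|\BV\|_s\le K$,
and put $\Bu=\dv\BV$ and $N=\|\nabla\Bu\|_2+K$. Then
\[
  \|\Bu\|_3\lesssim K^{\frac{s}{s+6}}N^{\frac{6}{s+6}} .
\]
\end{lemma}

\begin{proof}
We may assume $\BV\not\equiv0$ in $A$. With $\cM$ the Hardy--Littlewood maximal
operator, set
\[
  F=\cM\big((|\nabla\Bu|+|\BV|)\mathbf 1_A\big),\qquad
  G=\cM\big(|\BV|\mathbf 1_A\big).
\]
Then $0<G\le F<\infty$, and the maximal theorem gives $\|F\|_2\lesssim N$ and
$\|G\|_s\lesssim K$.

Fix $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. Given $x\in A$, let
$e=x/|x|$ if $|x|\le\frac32$, and $e=-x/|x|$ otherwise. For $0<t\le\frac16$ the
ball $B_t(x+2te)$ lies in $A\cap B_{3t}(x)$. Consider the weighted average
$\Bm(t)$ of $\Bu$ over this ball, and integrate by parts in $z$:
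\[
  m_j(t):=\int u_j(x+2te+tz)\rho(z)\,dz
  =-\frac1t\int V_{ij}(x+2te+tz)\,\partial_i\rho(z)\,dz .
\]
The first expression shows that $\Bm(0+)=\Bu(x)$ and $|\Bm'(t)|\lesssim F(x)$.
The second shows that $|\Bm(t)|\lesssim G(x)/t$. Hence
$|\Bu(x)|\lesssim tF(x)+G(x)/t$, and the choice $t=\frac16\sqrt{G(x)/F(x)}$
yields
\[
  |\Bu|\lesssim\sqrt{FG}\le F\qquad\text{in }A .
\]
By the inequalities of H\"older and Sobolev, therefore,
\[
  \|\Bu\|_{\frac{4s}{s+2}}\lesssim\|F\|_2^{1/2}\|G\|_s^{1/2}\lesssim(KN)^{1/2},
  \qquad
  \|\Bu\|_6\lesssim\|\nabla\Bu\|_2+\|F\|_2\lesssim N .
\]
Finally, $\theta=\frac{2s}{s+6}\in(0,1]$ satisfies
$\frac13=\theta\,\frac{s+2}{4s}+\frac{1-\theta}6$, so
$\|\Bu\|_3\lesssim(KN)^{\theta/2}N^{1-\theta}$, as claimed.
\end{proof}

For a smooth solution of \eqref{SNS}, define
\[
  E(r)=\int_{B_r}|\nabla\Bu|^2\,dx,\qquad g(R)=\int_1^2E(rR)\,dr,\qquad
  \gamma=\frac{s+6}{9}.
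\]
The functions $E$ and $g$ are nondecreasing and $C^1$. Here is the
Saint-Venant estimate at unit scale.

\begin{proposition}\label{PropEn}
Let $(\Bu,p)$ be a smooth solution of \eqref{SNS} with a smooth potential
$\BV$. If $s\in[3,6]$, $K\ge1$ and $\|\BV\|_s\le K$, then
\[
  g(1)^\gamma\lesssim K^{s/3}\big(g'(1)+K^2\big).
\]
\end{proposition}

\begin{proof}
Normalize $p$ by $(p)_A=0$. Since $\nabla p=\dv(\nabla\Bu-\Bu\otimes\Bu)$,
estimate \eqref{Necas} shows that $Q=\frac12|\Bu|^2+p$ satisfies
$\|Q\|_{3/2}\lesssim\|\nabla\Bu\|_2+\|\Bu\|_3^2$. The scalar product of
\eqref{SNS} with $\Bu$ reads
\begin{equation}\label{locen}
  |\nabla\Bu|^2=\dv\big(\tfrac12\nabla|\Bu|^2-Q\Bu\big),
\end{equation}
so $E(r)\le\int_{\partial B_r}|\Bu|(|\nabla\Bu|+|Q|)\,d\sigma$. Integrating
over $1<r<2$, we get
\[
  g(1)\le\int_A|\Bu|\big(|\nabla\Bu|+|Q|\big)\,dx
  \lesssim\|\Bu\|_3\big(\|\nabla\Bu\|_2+\|\Bu\|_3^2\big).
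\]
Let $N=\|\nabla\Bu\|_2+K$ and $X=K^{\frac s{s+6}}N^{\frac6{s+6}}$.
Lemma~\ref{LemInt} gives $\|\Bu\|_3\lesssim X$. Also
$\|\nabla\Bu\|_2\le N\le X^2$, because $K,N\ge1$ and $s\le6$. Thus
$g(1)\lesssim X^3$, that is, $g(1)^\gamma\lesssim K^{s/3}N^2$. It remains to
note that
\[
  \|\nabla\Bu\|_2^2=\int_1^2E'(r)\,dr\le\int_1^2rE'(r)\,dr=g'(1). \qedhere
\]
\end{proof}

The theorem now follows by scaling.

\begin{proof}[Proof of Theorem \ref{Thm1}]
For $R\ge3$, the pair $\Bu_R(x)=R\Bu(Rx)$, $p_R(x)=R^2p(Rx)$ solves
\eqref{SNS} and has the potential $\BV_R(x)=\BV(Rx)-\BC_R$. By \eqref{Vcond},
there is $C_0\ge1$ such that
\[
  \|\BV_R\|_s\le K:=C_0R^{\frac{s-3}{3s}}(\log R)^{\frac3s}.
\]
Note that $K\ge1$, $K^{s/3}\lesssim R^{\gamma-1}\log R$ and
$K^2\lesssim R^{1/3}(\log R)^2$. The function $g$ associated with $\Bu_R$ is
$\lambda\mapsto Rg(\lambda R)$. So Proposition~\ref{PropEn} gives
$(Rg(R))^\gamma\lesssim K^{s/3}(R^2g'(R)+K^2)$, and hence
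\begin{equation}\label{SV}
  g(R)^\gamma\lesssim (R\log R)\,g'(R)+R^{-2/3}(\log R)^3 .
\end{equation}

Suppose $\nabla\Bu\not\equiv0$. For large $R$, the left side of \eqref{SV} is
then bounded below by a positive constant, so it absorbs the last term, which
tends to zero. As $\gamma>1$, for large $R_0$ we obtain
\[
  \infty=\int_{R_0}^\infty\frac{dR}{R\log R}
  \lesssim\int_{R_0}^\infty\frac{g'(R)}{g(R)^\gamma}\,dR
  \le\frac{g(R_0)^{1-\gamma}}{\gamma-1},
\]
which is absurd. Hence $\Bu$ is constant. Lemma~\ref{LemInt} now gives
$R|\Bu|\lesssim\|\Bu_R\|_3\lesssim K=o(R)$, so $\Bu\equiv0$.
\end{proof}

\begin{remark}\label{RemExt}
The proof is unchanged if $\log R$ in \eqref{Vcond} is replaced by a continuous
function $a(R)\ge1$ with $a(R)=o(R^{2/9})$ and
$\int^\infty\frac{dR}{Ra(R)}=\infty$. This covers the products of iterated
logarithms in \cite[Remark 1.3]{BY}. For $s=3$, inequality \eqref{SV} holds
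with $\gamma=1$, and $\int_{R_0}^\infty g'/g$ is finite whenever $g$ is
bounded. So Theorem~\ref{Thm1} extends to $s=3$ if
$\nabla\Bu\in L^2(\bR^3)$.
\end{remark}

\section{Proof of Theorem \ref{Thm2}}\label{Sec2}

\begin{proof}[Proof of Theorem \ref{Thm2}]
It suffices to show that $\Bo=\curl\Bu$ vanishes, for then $\Bu$ is harmonic
and tends to zero at infinity. We use the identities
\begin{equation}\label{Qeq}
  \Delta Q-\Bu\cdot\nabla Q=|\Bo|^2,\qquad
  \nabla Q=\Delta\Bu+\Bu\times\Bo .
\end{equation}
The first follows from \eqref{locen} and
$\Delta p=-\partial_iu_j\,\partial_ju_i=|\Bo|^2-|\nabla\Bu|^2$. The second is
the Lamb form of \eqref{SNS}. Since $Q\to0$ at infinity, the strong maximum
principle gives $Q\equiv0$ or $Q<0$ everywhere. In the first case
$\Bo\equiv0$ by \eqref{Qeq}, so assume that $q:=-Q>0$. Then $q$ has a positive
minimum on every closed ball, and the hypothesis provides
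$\delta\in(0,\frac12)$ such that
\begin{equation}\label{rel}
  |\Bu|^2\le Cq\,|\log q|\qquad\text{wherever }q<\delta .
\end{equation}

Take $h\in C_c^\infty(0,\delta)$ with $0\le h(t)\le 1/(t|\log t|)$, and put
$f(t)=\int_0^th$. Since $q\to0$ at infinity, both
\[
  f(q)\nabla Q=-\nabla\Big(\int_0^{q}f(t)\,dt\Big)
  \qquad\text{and}\qquad h(q)\nabla Q=-\nabla\big(f(q)\big)
\]
are gradients of functions in $C_c^\infty(\bR^3)$. They are therefore
orthogonal to the divergence-free fields $\Bu$ and $\Delta\Bu$. Testing the
identities \eqref{Qeq} with $f(q)$ and $h(q)\nabla Q$, respectively, gives
\[
  \int f(q)|\Bo|^2\,dx=\int h(q)|\nabla Q|^2\,dx
  =\int h(q)\,(\Bu\times\Bo)\cdot\nabla Q\,dx .
\]
By the Cauchy--Schwarz inequality, the second equality bounds the middle
integral by $\int h(q)|\Bu|^2|\Bo|^2\,dx$. Hence, by \eqref{rel} and \eqref{D},
\[
  \int f(q)|\Bo|^2\,dx\le C\int|\Bo|^2\,dx<\infty ,
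\]
with $C$ independent of $h$. Now let $h$ increase to $1/(t|\log t|)$ on
$(0,\delta)$ along a sequence. This function is not integrable at $0$, so
$f(q(x))$ increases to $+\infty$ at every point $x$. By monotone convergence,
$\Bo\equiv0$.
\end{proof}

\end{document}
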